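\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\A}{\mathbb A}\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}\renewcommand{\P}{\mathbb P}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}\newcommand{\cJ}{\mathcal J}\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\bfd}{\boldsymbol d}\newcommand{\bfh}{\boldsymbol h}
\newcommand{\bfe}{\boldsymbol e}\newcommand{\bfx}{\boldsymbol x}
\newcommand{\bfy}{\boldsymbol y}\newcommand{\bfz}{\boldsymbol z}
\newcommand{\bft}{\boldsymbol t}\newcommand{\bfa}{\boldsymbol a}
\newcommand{\bfl}{\boldsymbol\lambda}\newcommand{\bfnu}{\boldsymbol\nu}
\newcommand{\h}{\operatorname{h}}\newcommand{\e}{\operatorname{e}}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\ord}{\operatorname{ord}}
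\newcommand{\Ch}{\operatorname{Ch}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Additive height bounds]{Additive height bounds for components of
varieties, multiplier ideals and the Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that several auxiliary polynomials of elimination theory over $\Z$ can
be chosen with height bounded by the sum of the heights of the data. The
arithmetic B\'ezout inequality gives bounds larger by a product of degrees. We
prove an explicit extension of Gelfond's lemma to components of any
codimension, with optimal main term. We also bound the height of generators of
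multiplier ideals. This yields small reduced equations for multiple components,
and a Nullstellensatz in which $1$ is reached through polynomials of degree at
most $(n+1)d$ and height at most $(n+1)h+O_{n,d}(1)$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Gelfond's lemma on the factors of a polynomial is one of the basic tools of
transcendence theory \cite{Gel60}. In one of its forms, it says that if $g$
divides a non-zero polynomial $f$ in $\Z[x_1,\dots,x_n]$, then
\[
\h(g)\le \h(f)+2\log(n+1)\deg(f).
\]
Here the height $\h(f)$ is the logarithm of the largest absolute value of a
coefficient of $f$. So singling out a piece of a hypersurface takes hardly more
digits than writing down its equation. Our aim is to show that this phenomenon
persists for systems of equations.

\medskip
Consider integer polynomials $f_1,\dots,f_s$ of degrees $d_j$ and heights
$h_j$. The arithmetic B\'ezout inequality \cite{BGS94,KPS01} bounds the height
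of their zero set by a quantity whose main term is
\begin{equation}\label{eq:product}
\sum_{j}h_j\prod_{l\ne j}d_l .
\end{equation}
Quantities of this size govern the usual descriptions of the components, such
as Chow forms and triangular sets \cite{DS04}. They also govern the
Nullstellensatz. The degrees in a B\'ezout identity $\alpha=\sum_jg_jf_j$ were
bounded by Brownawell, Koll\'ar and Jelonek \cite{Bro87,Kol88,Jel05}. The
heights were bounded by Berenstein and Yger \cite{BY91} and by Krick, Pardo and
Sombra \cite{KPS01}, and the main term \eqref{eq:product} was reached by
D'Andrea, Krick and Sombra \cite{DKS13}. These exponential bounds are optimal
for the objects they describe. For instance, the common zero of
$x_1-H,\ x_2-x_1^d,\dots,\ x_n-x_{n-1}^d$ has height $d^{n-1}\log(H)$.

We prove that components and inconsistency also have witnesses in which
\eqref{eq:product} is replaced by $\sum_jh_j$. Our first result extends
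Gelfond's lemma to any codimension.

\begin{theorem}\label{thm:gelfond}
Let $1\le c\le n$ and let $f_1,\dots,f_c\in\Z[x_0,\dots,x_n]$ be forms of
degrees $d_j\ge1$ and heights $h_j$. Let $W\subset\P^n$ be a non-empty variety
defined over $\Q$ which is a union of irreducible components of codimension $c$
of $V(f_1,\dots,f_c)$. Then there is a form $u\in\Z[x_0,\dots,x_n]$ such that
\[
I(W)=\big((f_1,\dots,f_c):u\big)\quad\text{in }\Q[x_0,\dots,x_n],
\]
with
\begin{align*}
\bullet\ &\deg(u)=\sum_{j=1}^c(d_j-1),\\
\bullet\ &\h(u)\le\sum_{j=1}^ch_j
   +2\Big(\sum_{j=1}^cd_j\Big)\log\big(7(n+1)\deg(W)\big).
\end{align*}
\end{theorem}

Nothing is assumed on the multiplicities of $W$ or on the remaining components.
Since $\deg(W)\le\prod_jd_j$, the second term of the height bound is polynomial
in $n$ and the $d_j$'s. The height of $W$, which can be as large as
\eqref{eq:product}, does not appear. For a square system we obtain the
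following.

\begin{corollary}\label{cor:simple}
Let $f_1,\dots,f_n\in\Z[x_1,\dots,x_n]$ have degrees $d_j$ and heights $h_j$,
and let $Z$ be a non-empty Galois invariant set of simple common zeros. Then
there is $u\in\Z[x_1,\dots,x_n]$ which vanishes at no point of $Z$ and at every
other common zero, with
\[
\deg(u)\le\sum_{j=1}^n(d_j-1),\qquad
\h(u)\le\sum_{j=1}^nh_j+2\Big(\sum_{j=1}^nd_j\Big)\log\big(7(n+1)\#Z\big).
\]
\end{corollary}

The main term is optimal, whatever degree is allowed. Take pairwise coprime
integers $H_j\ge1$, degrees $d_j\ge2$ and
\[
f_j=x_j\,(x_j^{d_j-1}-H_j),\qquad Z=\{0\}.
\]
The restriction of $u$ to the $j$-th axis is a multiple of $x_j^{d_j-1}-H_j$,
and so $H_j$ divides the non-zero integer $u(0)$. Hence
$\h(u)\ge\sum_j\log(H_j)=\sum_jh_j$.

The degree in these statements is classical in liaison and interpolation
theory, see for instance \cite{CP99}. For $c=1$ and $W=V(g)$ irreducible, the
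form $u$ is $f\,\partial g/g$ for a partial derivative $\partial$. That this
polynomial is small underlies the factorization algorithm in \cite{BHKS09}. We
know of no earlier additive height bound for $c\ge2$.

\medskip
We next turn to systems without zeros. Let $K$ be a field and
$f_1,\dots,f_s\in K[\bfx]$. A \emph{B\'ezout chain of degree at most $\delta$}
is a sequence of polynomials $u_1,\dots,u_M$ with $u_M=1$ such that
\begin{equation}\label{eq:chain}
u_i=\sum_{j=1}^s g_{i,j}f_j+\sum_{l<i}p_{i,l}u_l\qquad(1\le i\le M)
\end{equation}
for some $g_{i,j},p_{i,l}\in K[\bfx]$, every product on the right having degree
at most $\delta$. A chain proves that the $f_j$'s have no common zero. The
$u_i$'s alone suffice as a certificate, since \eqref{eq:chain} is then a linear
system. For $\bfa\in\R_{\ge0}^s$, we write $|\bfa|_k$ for the sum of the
$\min\{k,s\}$ largest entries of $\bfa$. We set $\bfd=(d_j)_j$ and
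$\bfh=(h_j)_j$.

\begin{theorem}\label{thm:nss}
For all $n,d\ge1$ there is a constant $C(n,d)$ with the following property. Let
$f_1,\dots,f_s\in\Z[x_1,\dots,x_n]$ be polynomials of degrees $1\le d_j\le d$
and heights $h_j$, without common zeros in $\overline\Q{}^n$. Then there are
$u_1,\dots,u_M\in\Z[x_1,\dots,x_n]$ which form a B\'ezout chain over $\Q$ of
degree at most $|\bfd|_{n+1}$ and satisfy
\[
\h(u_i)\le|\bfh|_{n+1}+C(n,d)\qquad(1\le i\le M).
\]
\end{theorem}

B\'ezout chains are the refutations of the polynomial calculus \cite{CEI96},
and they record the degree falls in a Gr\"obner basis computation
\cite{HKYY18,CG23}. The linear degree bounds in \cite{Laz83,Sal23} need a
hypothesis on the zeros at infinity. Our main concern is the height: for
$h=\max_jh_j$, the coefficient of $h$ is $n+1$, against $(n+1)d^n$ in
\eqref{eq:product} when $s=n+1$.

Two limitations should be stated. The multipliers in \eqref{eq:chain} are not
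small, and in general they cannot be (Remark~\ref{rem:mult}). Moreover, our
proof gives no explicit value for $C(n,d)$. We expect a bound polynomial in $n$
and $d$, as in Theorem~\ref{thm:gelfond}, but we have not proved one.

Theorem~\ref{thm:nss} rests on an arithmetic counterpart of Nadel's generation
theorem. We denote by $J(f^{\bfl})$ the multiplier ideal of
$f_1^{\lambda_1}\cdots f_s^{\lambda_s}$, see \S\ref{sec:mult}.

\begin{theorem}\label{thm:nadel}
Given $n$, $\bfd\in\N^s$, $\bfl\in\Q_{\ge0}^s$ and $\varepsilon>0$, there is a
constant $C$ with the following property. For all non-zero
$f_1,\dots,f_s\in\Z[x_1,\dots,x_n]$ with $\deg(f_j)\le d_j$, the ideal
$J(f^{\bfl})\subset\Q[\bfx]$ is generated by polynomials $u\in\Z[\bfx]$ with
\[
\deg(u)\le\sum_{j=1}^s\lambda_jd_j,\qquad
\h(u)\le\sum_{j=1}^s(\lambda_j+\varepsilon)\h(f_j)+C .
\]
\end{theorem}

For integral $\bfl$ the ideal is generated by $\prod_jf_j^{\lambda_j}$, so the
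coefficients $\lambda_j$ cannot be lowered in general. The closest arithmetic
results we know are Zhang's theorem on bases of small sections for large powers
of a line bundle \cite{Zha95} and Soul\'e's vanishing theorem on arithmetic
surfaces \cite{Sou94}. A second consequence of Theorem~\ref{thm:nadel} is that
multiplicities can be removed at an additive cost.

\begin{theorem}\label{thm:reduced}
For all $n,d\ge1$ and $\varepsilon>0$ there is a constant $C$ with the
following property. Let $f_1,\dots,f_s\in\Z[x_1,\dots,x_n]$ have degrees
$1\le d_j\le d$ and heights $h_j$, and let $\fp\subset\Q[\bfx]$ be a minimal
prime of $(f_1,\dots,f_s)$, of codimension $c$. Then $\fp\,\Q[\bfx]_\fp$ is
generated by polynomials $g_1,\dots,g_c\in\Z[\bfx]$ with
\[
\deg(g_i)\le|\bfd|_c,\qquad \h(g_i)\le(1+\varepsilon)|\bfh|_c+C .
\]
\end{theorem}

\medskip
The form in Theorem~\ref{thm:gelfond} comes from the trace of a Bezoutian along
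a linear projection of $W$. This construction belongs to the duality theory of
complete intersections \cite{SS75}, which is also the basis of \cite{KPS01}.
For a fixed projection, such a trace is usually large. We show that its class
modulo $(f_1,\dots,f_c)$ is a linear function of the Pl\"ucker coordinates of
the center of projection. Hence we may use a different projection at each place
of $\Q$, and the height of $W$ drops out.

For Theorem~\ref{thm:nadel} we use Viehweg's fiber product trick \cite{Vie83}
to span a high tensor power of a space of sections by small tensors. We then
extract roots by geometry of numbers. The use of Skoda's theorem and of
multiplier ideals for the Nullstellensatz goes back to Brownawell \cite{Bro87}
and to Ein and Lazarsfeld \cite{EL99}. We let the exponents decrease to $0$ in
very small steps, each of which gives links of the chain.

In positive characteristic, roots are extracted by the Frobenius map, as in the
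degree bound for test ideals of Blickle, Musta\c t\u a and Smith \cite{BMS08}.
This gives a function field analogue of Theorem~\ref{thm:nss} without additive
constant (Proposition~\ref{prop:charp}).

\medskip
Section~\ref{sec:prelim} contains the algebraic preliminaries.
Theorem~\ref{thm:gelfond} is proved in Section~\ref{sec:sep}, and
Theorems~\ref{thm:nadel} and~\ref{thm:reduced} in Section~\ref{sec:heights}.
Section~\ref{sec:nss} deals with the Nullstellensatz.

\section{Traces and multiplier ideals}\label{sec:prelim}

In this section, $K$ is a field of characteristic zero.

\subsection{Traces of Bezoutians}\label{sec:traces}
Set $S=K[x_0,\dots,x_n]$. Let $W\subset\P^n_K$ be a reduced subscheme of pure
codimension $c$ and degree $D$, with $1\le c\le n$, and let
$\widehat W\subset\overline K{}^{n+1}$ be the cone over it. Let
$f_1,\dots,f_c\in I(W)$ be forms of degrees $d_j$, and set
\[
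\fa=(f_1,\dots,f_c),\qquad\rho=\sum_{j=1}^c(d_j-1).
\]
A \emph{frame} is a family $v=(v_1,\dots,v_c)$ of linearly independent vectors
of $K^{n+1}$ whose span over $\overline K$ meets $\widehat W$ only at $0$. We
write $\wedge v=v_1\wedge\dots\wedge v_c$. Frames form a non-empty Zariski open
set, and so the vectors $\wedge v$ span $\bigwedge^cK^{n+1}$.

Given a frame, choose linear coordinates $\bfy=(y_0,\dots,y_{n-c})$,
$\bfz=(z_1,\dots,z_c)$ such that $\partial/\partial z_i=v_i$. Then $R=S/I(W)$
is a finite torsion-free $K[\bfy]$-module of rank $D$. Since $K[\bfy]$ is
integrally closed, the trace of the $K(\bfy)$-algebra $R\otimes K(\bfy)$ maps
$R$ to $K[\bfy]$. It extends to an $S$-linear map $\Tr\colon R[\bfz]\to S$.
Choose also a matrix $a=(a_{j,i})$ of forms in $\bfy,\bfz,\bfz'$, with
$\deg(a_{j,i})=d_j-1$, such that
\begin{equation}\label{eq:hefer}
f_j(\bfy,\bfz)-f_j(\bfy,\bfz')=\sum_{i=1}^ca_{j,i}\,(z_i-z_i').
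\end{equation}
We regard $\det(a)$ as an element of $R[\bfz]$ by reading $z_i'$ as the class
in $R$ of the coordinate $z_i$.

\begin{definition}
A \emph{trace along $v$} is a form $u_v=\Tr(\det(a))\in S_\rho$ obtained from
any such choice of coordinates and matrix.
\end{definition}

For $\bfy$ outside a hypersurface, $u_v$ is a sum of $D$ terms:
\begin{equation}\label{eq:sum}
u_v(\bfy,\bfz)=\sum_{(\bfy,\bfz')\in\widehat W}\det\big(a(\bfy,\bfz,\bfz')\big).
\end{equation}

\begin{lemma}\label{lem:trace}\
\begin{enumerate}
\item $I(W)\,u_v\subset\fa$.
\item $u_v\equiv\det(\partial_{v_i}f_j)\pmod{I(W)}$.
\item If frames $v^{(l)}$ and scalars $\gamma_l\in K$ satisfy
$\sum_l\gamma_l\,(\wedge v^{(l)})=0$, then $\sum_l\gamma_lu_{v^{(l)}}\in\fa$.
\item If $\fp=I(W)$ is a minimal prime of $\fa$, then $u_v\notin\fa S_\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $R[\bfz]$ we have $f_j(\bfy,\bfz')=0$, so \eqref{eq:hefer} and Cramer's
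rule give $(z_i-z'_i)\det(a)\in\fa R[\bfz]$. Each $g\in I(W)$ equals
$g(\bfy,\bfz)-g(\bfy,\bfz')$ in this ring, and so it lies in the ideal
generated by the $z_i-z_i'$. Thus $g\det(a)\in\fa R[\bfz]$, and we apply $\Tr$.

(2) Evaluate \eqref{eq:sum} at a general point $(\bfy,\bfz)$ of a component of
$\widehat W$. If $\bfz'\ne\bfz$, the matrix $a$ kills $\bfz-\bfz'$ and its
determinant vanishes. If $\bfz'=\bfz$, it is the matrix $(\partial_{v_i}f_j)$.

(3) We deform $\fa$ to a complete intersection which is reduced along $W$.
Take general forms $g_1,\dots,g_c\in I(W)$ of large degree. They are a regular
sequence in any order, and they generate $\fp S_\fp$ for each minimal prime
$\fp$ of $I(W)$. Set
\[
F_j=f_j+t_jg_j\in S[t_1,\dots,t_c],\qquad\fb=(F_1,\dots,F_c).
\]
The set of points $\bfx$ where exactly $k$ of the $g_j$'s vanish has
codimension at least $k$. Over it, the equations $F_j=0$ determine $c-k$ of the
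$t_j$'s. Hence $\fb$ has codimension $c$, and so all its associated primes have
codimension $c$.

For each $l$, let $a$ be the matrix defining $u_{v^{(l)}}$, and let $b$ satisfy
\eqref{eq:hefer} for the $g_j$'s in the same coordinates. Set
$U_l=\Tr(\det(a_{j,i}+t_jb_{j,i}))$ and $U=\sum_l\gamma_lU_l$. The proofs of
(1) and (2) apply to the $F_j$'s. They give $I(W)\,U\subset\fb$ and, modulo
$I(W)S[\bft]$,
\[
U\equiv\Big\langle d_{\bfx}F_1\wedge\dots\wedge d_{\bfx}F_c,\
\sum_l\gamma_l\,(\wedge v^{(l)})\Big\rangle=0 .
\]
Let $\fq$ be an associated prime of $\fb$. If $I(W)\not\subset\fq$, then
$U\in\fb_\fq$ by the first property. Otherwise $\fq=\fp S[\bft]$ for a minimal
prime $\fp$ of $I(W)$. Write $f=Ag$ with a matrix $A$ over $S_\fp$. Then
$F=(A+\operatorname{diag}(\bft))\,g$. The determinant of this matrix is a unit
at $\fq$, because the coefficient of $t_1\cdots t_c$ in it is $1$. So $\fb_\fq$
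is the maximal ideal, and $U\in\fb_\fq$ by the second property. We conclude
that $U\in\fb$, and we set $\bft=0$.

(4) Let $\Omega$ be an algebraic closure of $K(\bfy)$. The generic fiber of
$\widehat W$ consists of $D$ distinct points $\bfz^{(1)},\dots,\bfz^{(D)}$ of
$\Omega^c$, which are isolated zeros of $\fa$. The local ring $\cO$ of
$\Omega[\bfz]$ at $\bfz^{(1)}$ contains $S_\fp$. By Cramer's rule, the term of
\eqref{eq:sum} given by $\bfz^{(l)}$ is killed modulo $\fa$ by the ideal of
that point. Hence it lies in $\fa\cO$ if $l\ne1$. The remaining term is the
determinant of a matrix which expresses the regular sequence $f_1,\dots,f_c$ in
terms of a regular system of parameters of $\cO$. By Wiebe's lemma, such a
determinant generates the socle of $\cO/\fa\cO$ \cite[\S2.3]{BH93}. So
$u_v\notin\fa\cO$.
\end{proof}

By Lemma~\ref{lem:trace}(3), there is a unique linear map
\begin{equation}\label{eq:theta}
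\Theta\colon{\textstyle\bigwedge^c}K^{n+1}\longrightarrow(S/\fa)_\rho
\end{equation}
which sends $\wedge v$ to the class of any trace along $v$. It commutes with
extension of the field $K$, since frames and traces over $K$ remain so over an
extension.

\subsection{Multiplier ideals}\label{sec:mult}
Let $X$ be a smooth variety over $K$, $\fb_1,\dots,\fb_s$ non-zero ideal
sheaves and $\bfl\in\R_{\ge0}^s$. The multiplier ideal
$\cJ(\fb_1^{\lambda_1}\cdots\fb_s^{\lambda_s})$ consists of the local functions
$g$ such that
\begin{equation}\label{eq:mult}
\ord_E(g)+\ord_E(K_{Y/X})+1>\sum_j\lambda_j\ord_E(\fb_j)
\end{equation}
for every prime divisor $E$ on a smooth birational model $Y$ of the domain of
$g$. This also defines $\cJ(\Delta)$ for an effective $\Q$-divisor $\Delta$. On
an affine space we write $J$ for the corresponding polynomial ideal. Multiplier
ideals commute with field extensions. We use the following results.

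\begin{itemize}
\item[(M1)] \emph{Nadel vanishing} \cite[Thm.~9.4.8]{Laz04}. If $X$ is
projective and $L$ is a divisor with $L-K_X-\Delta$ ample, then
$H^i(X,\cJ(\Delta)\otimes\cO(L))=0$ for $i>0$.
\item[(M2)] \emph{Products} \cite[Prop.~9.5.22]{Laz04}. On $X_1\times X_2$,
$\cJ(p_1^*\Delta_1+p_2^*\Delta_2)=\cJ(\Delta_1)\boxtimes\cJ(\Delta_2)$.
\item[(M3)] \emph{Generic restriction} \cite[Thm.~9.5.35]{Laz04}. If $X\to B$
is a smooth surjective map of smooth varieties and $\Delta$ contains no fiber,
then $\cJ(\Delta)\,\cO_{X_b}=\cJ(\Delta|_{X_b})$ for $b$ in a dense open subset
of $B$.
\item[(M4)] \emph{Skoda's theorem} \cite[Thm.~9.6.21]{Laz04}.
$\cJ(\fa^{\dim X})\subset\fa$.
\item[(M5)] \emph{Summation} \cite{Tak06,JM08}. For $\alpha,\beta>0$, the ideal
$\cJ((\fa_1+\dots+\fa_s)^\alpha\fb^\beta)$ is the sum of the ideals
$\cJ(\fa_1^{\nu_1}\cdots\fa_s^{\nu_s}\fb^\beta)$ over $\bfnu\in\R^s_{\ge0}$
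with $\sum_j\nu_j=\alpha$.
\end{itemize}

We write $|\bfl|=\sum_j\lambda_j$, and $\bfe_j$ for the $j$-th standard vector.

\begin{lemma}\label{lem:step}
Let $f_1,\dots,f_s\in K[x_1,\dots,x_n]$ be non-zero, $\fa=(f_1,\dots,f_s)$ and
$\bfl\in\Q_{\ge0}^s$. Let $\mu\ge1$ be an integer and $q=s\mu$.
\begin{enumerate}
\item If $g^\mu\in\fa$, then
$g\,J(f^{\bfl})\subset\sum_{j}J(f^{\bfl+\bfe_j/q})$.
\item If $\lambda_j\ge1$ for some $j$, or if $|\bfl|\ge n$, then
$J(f^{\bfl})\subset\fa$.
\item If $\fp\supset\fa$ is a prime of codimension at most $|\bfl|$, then
$J(f^{\bfl})\subset\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\ord_E(g)\ge\ord_E(\fa)/\mu$ for all $E$, and so
$g\,J(f^{\bfl})\subset J(f^{\bfl}\fa^{1/\mu})$. By (M5), this last ideal is the
sum of the $J(f^{\bfl+\bfnu})$ with $|\bfnu|=1/\mu$. Each such $\bfnu$ has an
entry at least $1/q$.

(2) In the first case $J(f^{\bfl})\subset J(f_j)=(f_j)$. In the second,
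$J(f^{\bfl})\subset J(\fa^n)\subset\fa$ by (M4).

(3) Apply \eqref{eq:mult} to the divisor obtained by blowing up the generic
point of $V(\fp)$. For this divisor, $\ord_E(K_{Y/X})+1$ is the codimension of
$\fp$ and $\ord_E(f_j)\ge1$. Hence $\ord_E(g)>0$ for all $g\in J(f^{\bfl})$.
\end{proof}

\section{The height of a separating form}\label{sec:sep}

We keep the notation of \S\ref{sec:traces}, with $K=\Q$ and $f_j\in\Z[\bfx]$.
Set $\sigma=\sum_jd_j=\rho+c$ and $\eta=\sum_j\h(f_j)$. Let $\xi$ be an element
of the standard basis of $\bigwedge^c\Z^{n+1}$. We bound the class
$\Theta(\xi)$ at each place.

\subsection{The finite places}

\begin{proposition}\label{prop:finite}
The class $\Theta(\xi)$ has a representative in $\Z[\bfx]_\rho$.
\end{proposition}

\begin{proof}
The image $\Lambda$ of $\Z[\bfx]_\rho$ in $(S/\fa)_\rho$ is a lattice. It is
enough to show that the coordinates of $\Theta(\xi)$ in a basis of $\Lambda$
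are integral at each prime $p$.

The ring $\mathcal R=\Z[\bfx]/(I(W)\cap\Z[\bfx])$ is flat over $\Z$, and so
$\mathcal R/p\mathcal R$ defines a subscheme of $\P^n_{\F_p}$ of dimension
$n-c$. Choose finitely many frames over $\overline\F_p$ for this subscheme whose
wedge products span $\bigwedge^c\overline\F{}_p^{n+1}$. Complete each of them
to a basis, and lift these bases to the ring of integers $\cO$ of a finite
extension of $\Q_p$. By Nakayama's lemma, the wedge products of the lifted
families $v$ generate $\bigwedge^c\cO^{n+1}$.

Each lifted basis gives coordinates with $\cO[\bfx]=\cO[\bfy,\bfz]$. The graded
pieces of $(\mathcal R\otimes\cO)/(\bfy)$ are finite $\cO$-modules. In large
degree they vanish modulo the maximal ideal, and hence they vanish. Therefore
$\mathcal R\otimes\cO$ is finite over $\cO[\bfy]$. In particular $v$ is a frame
for $W$, and the trace maps $\mathcal R\otimes\cO$ to the integrally closed
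ring $\cO[\bfy]$. Choosing the matrix in \eqref{eq:hefer} with coefficients in
$\cO$, we get $u_v\in\cO[\bfx]$. As $\xi$ is an $\cO$-linear combination of the
$\wedge v$, it follows that $\Theta(\xi)\in\Lambda\otimes\cO$.
\end{proof}

\subsection{The Archimedean place}
We denote by $|\cdot|$ the Euclidean norm of vectors, multivectors and
matrices. For a complex form $f$, we write $\|f\|$ for its maximum modulus on
the unit ball and $\|f\|_\infty$ for the largest modulus of a coefficient. If
$f$ has degree $d$, then
\begin{equation}\label{eq:norms}
\|f\|\le(n+1)^{d/2}\|f\|_\infty,\qquad\|f\|_\infty\le(n+1)^{d/2}\|f\|.
\end{equation}
The first inequality follows from $|f(\bfx)|\le\|f\|_\infty(\sum_i|x_i|)^d$,
and the second from Cauchy's formula on the unit torus. Set $\kappa=2\sqrt D$.

\begin{lemma}\label{lem:position}
There are unitary coordinates $(\bfy,\bfz)$ on $\C^{n+1}$, with $\bfz\in\C^c$,
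such that $|\bfz|\le\kappa|\bfy|$ on $\widehat W(\C)$.
\end{lemma}

\begin{proof}
The Chow form of $W$ is given by a form $\Ch$ of degree $D$ on
$\bigwedge^c\C^{n+1}$, with $\Ch(\wedge v)\ne0$ exactly when $v$ is a frame
\cite[\S3.2]{GKZ94}. Choose an orthonormal family $v$ maximizing
$|\Ch(\wedge v)|$. It is a frame. Take unitary coordinates with
$\partial/\partial z_i=v_i$. For a matrix $A$ of size $(n+1-c)\times c$, set
$v(A)_i=(A\bfe_i,\bfe_i)$. These vectors span the subspace $\bfy=A\bfz$, and
Hadamard's inequality gives
\begin{equation}\label{eq:hadamard}
|{\wedge v(A)}|\le\e^{|A|^2/2}.
\end{equation}
Let $(\bfy,\bfz)\in\widehat W$ with $\bfz\ne0$, so that $\bfy\ne0$. Take
$A=\bfy\bfz^*/|\bfz|^2$, which has norm $|\bfy|/|\bfz|$. The polynomial
$\phi(t)=\Ch(\wedge v(tA))/\Ch(\wedge v)$ satisfies $\phi(0)=1$ and
$\phi(1)=0$. By the choice of $v$, it also satisfies
$|\phi(t)|\le\e^{D|t|^2|A|^2/2}$. Set $T=1/(|A|\sqrt D)$. If $T>1$, Jensen's
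formula on the disk of radius $T$ gives $\log(T)\le1/2$. So $T\le2$ in any
case, which is the statement.
\end{proof}

\begin{proposition}\label{prop:arch}
The class $\Theta(\xi)$ has a representative $w\in\R[\bfx]_\rho$ with
\[
\|w\|_\infty\le2D\big(16D(n+1)^2\big)^\sigma\e^\eta .
\]
\end{proposition}

\begin{proof}
We keep the coordinates and the notation $v(A)$ of the previous proof. Set
$\tau=1/((n+1)\kappa)$ and let $A$ be a matrix all of whose entries have
modulus $\tau$. Then $|A|\le1/(2\kappa)\le1/4$. On $\widehat W$ we have
$|A\bfz|\le|\bfy|/2$, and so $|\bfy|\le2|\bfy-A\bfz|$. Hence $v(A)$ is a frame,
with associated coordinates $(\bfy-A\bfz,\bfz)$.

Let $|\bfx|\le1$, and let $\bfx'=(\bfy',\bfz')\in\widehat W$ have the same
value of $\bfy-A\bfz$ as $\bfx$. This value has norm at most $5/4$. Thus
$|\bfy'|\le5/2$ and $|\bfz'|\le5\kappa/2$, and so $|\bfx'|\le3\kappa$. In
\eqref{eq:hefer} we take
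\[
a_{j,i}=\int_0^1\big(\partial_{v(A)_i}f_j\big)\big(\bfx'+t(\bfx-\bfx')\big)\,dt .
\]
By Cauchy's estimate, the differential of $f_j$ has norm at most
$(4\kappa)^{d_j}\|f_j\|$ on the ball of radius $3\kappa$. By
\eqref{eq:hadamard}, $|{\wedge v(A)}|\le2$. So \eqref{eq:sum} and continuity
give
\[
\|u_{v(A)}\|\le M:=2D\,(4\kappa)^\sigma\prod_j\|f_j\| .
\]

Let $(\epsilon_I)_I$ be the orthonormal basis of $\bigwedge^c\C^{n+1}$ given by
our unitary coordinates. Up to sign, the coordinates of $\wedge v(A)$ in it are
the minors of $A$ of all sizes, including the empty minor $1$. These have
degree at most $c$ and coefficients $\pm1$, and no two of them share a
monomial. Hence each $\epsilon_I$ is the mean value of
$\pm A^{-\alpha}(\wedge v(A))$ on the torus $|A_{k,i}|=\tau$, for a monomial
$A^\alpha$ of degree at most $c$. Since $\Theta$ is linear, the quotient norm
of $\Theta(\epsilon_I)$ is at most $\tau^{-c}M$.

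Now $\xi$ is a unit vector in a space of dimension at most $(n+1)^c$. So
$\Theta(\xi)$ has a complex representative $w$ with
$\|w\|\le(n+1)^{c/2}\tau^{-c}M$. By \eqref{eq:norms} and $c\le\sigma$,
\[
\|w\|_\infty\le(n+1)^{\sigma/2}\cdot\big((n+1)\kappa\big)^\sigma\cdot
2D(4\kappa)^\sigma(n+1)^{\sigma/2}\e^\eta
=2D\big(16D(n+1)^2\big)^\sigma\e^\eta .
\]
The class is real, so we may replace $w$ by its real part.
\end{proof}

\subsection{From local to global}

\begin{proof}[Proof of Theorem~\ref{thm:gelfond}]
Suppose first that $\fp=I(W)\subset\Q[\bfx]$ is prime. By
Lemma~\ref{lem:trace}(4), we can choose the basis vector $\xi$ so that
$\Theta(\xi)$ is non-zero in $S_\fp/\fa S_\fp$. Every representative $u$ of
this class satisfies $(\fa:u)\subset\fp$, and Lemma~\ref{lem:trace}(1) gives
the opposite inclusion.

Let $u_0$ and $w$ be the representatives given by
Propositions~\ref{prop:finite} and~\ref{prop:arch}. Then $u_0-w=\sum_jG_jf_j$
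for some real forms $G_j$. Let $\lfloor G_j\rfloor$ be obtained by rounding
down each coefficient, and set
\[
u=u_0-\sum_j\lfloor G_j\rfloor f_j=w+\sum_j\big(G_j-\lfloor G_j\rfloor\big)f_j .
\]
This is an integral representative. The coefficients of the last sum are
bounded by $\sum_j(n+1)^{d_j}\e^{h_j}\le(n+1)^\sigma\e^\eta$. Therefore
\[
\|u\|_\infty\le3D\big(16D(n+1)^2\big)^\sigma\e^\eta
\le\big(7(n+1)D\big)^{2\sigma}\e^\eta .
\]

In general, let $\fp_l$ be the minimal primes of $I(W)$, of degrees $D_l$, and
let $u_l$ be the forms just constructed. Set $u=\sum_lu_l$. Then
$I(W)u\subset\fa$. For $k\ne l$ we have $u_k\in\fa S_{\fp_l}$, and so
$u\notin\fa S_{\fp_l}$. Hence $(\fa:u)=I(W)$. The height bound follows from
$\sum_lD_l^{2\sigma}\le D^{2\sigma}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
Apply Theorem~\ref{thm:gelfond} to the homogenized system and $W=Z$, and set
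$x_0=1$. At a point of $Z$, the $f_j$'s generate the maximal ideal and $u$ is
not in it. At any other point, $I(Z)$ is the unit ideal, and so $u$ lies
locally in $(f_1,\dots,f_n)$.
\end{proof}

\section{Heights of multiplier ideals}\label{sec:heights}

\subsection{Extracting roots of tensors}

\begin{lemma}\label{lem:root}
Let $E\subset\Q^N$ be a subspace, $m\ge1$ and $T>0$. If $E^{\otimes m}$ is
spanned by integral tensors of Euclidean norm at most $T^m$, then $E$ is
spanned by integral vectors of norm at most $NT$.
\end{lemma}

\begin{proof}
The lattice $\Lambda=E\cap\Z^N$ is a direct summand of $\Z^N$, and so the
integral tensors of $E^{\otimes m}$ lie in $\Lambda^{\otimes m}$. Let $\ell$ be
a non-zero element of the dual lattice $\Lambda^*$. One of the given tensors
$w$ satisfies $\ell^{\otimes m}(w)\ne0$. This number is an integer, whence
$1\le|\ell|^mT^m$. So the first minimum of $\Lambda^*$ is at least $1/T$. By
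the transference theorem \cite[Thm.~2.1]{Ban93}, the product of this minimum
and the last minimum of $\Lambda$ is at most the rank of $\Lambda$.
\end{proof}

\subsection{Multiplier ideals in families}
Fix $n,\bfd,\bfl$ as in Theorem~\ref{thm:nadel}. Set
$\delta=\sum_j\lambda_jd_j$, $k=\lfloor\delta\rfloor$ and
$V=\Q[x_0,\dots,x_n]_k$. Let $P$ be the product over $j$ of the projective
spaces of forms of degree $d_j$. A point $b\in P(\Q)$ is a family of forms
$F_j$ with coprime integer coefficients. We set $h_j(b)=\h(F_j)$ and
\[
\Delta_b=\sum_j\lambda_j\operatorname{div}(F_j),\qquad
E_b=H^0\big(\P^n,\cJ(\Delta_b)(k)\big)\subset V .
\]
For $1\le i\le n$ we have $k-i+n+1>\delta$, so (M1) gives
$H^i(\cJ(\Delta_b)(k-i))=0$. By Mumford's regularity theorem
\cite[Thm.~1.8.5]{Laz04}, $E_b$ generates the sheaf $\cJ(\Delta_b)(k)$.

\begin{proposition}\label{prop:family}
Let $B\subset P$ be an irreducible closed subvariety over $\Q$ and
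$\varepsilon>0$. There are a dense open subset $U\subset B$ and a constant $C$
such that, for all $b\in U(\Q)$, the space $E_b$ is spanned by integral forms
of height at most $\sum_j(\lambda_j+\varepsilon)h_j(b)+C$.
\end{proposition}

\begin{proof}
We may assume that $B$ is geometrically irreducible, since otherwise its
rational points are not dense, and that $r=\dim(B)\ge1$. Let $Y\to B$ be a
projective resolution of singularities. Let $H$ be a very ample divisor on $Y$
and $L_j$ the inverse image of the hyperplane class of the $j$-th factor of
$P$. The divisor $\sum_jL_j$ is big, so there is an integer $a\ge1$ such that
\begin{equation}\label{eq:kodaira}
a\sum_jL_j-K_Y-(r+1)H
\end{equation}
is linearly equivalent to an effective divisor. We fix an integer
$m\ge(a+1)/\varepsilon$. The argument works because $a$ does not depend on $m$.

Consider $X=(\P^n)^m\times Y$ with its projection $\pi$ to $Y$, and let
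$H_1,\dots,H_m$ be the hyperplane classes of the first $m$ factors. The $j$-th
universal form, evaluated on the $i$-th factor, defines a divisor $D_{i,j}$ of
class $d_jH_i+L_j$. Set
\[
\Delta=\sum_{i,j}\lambda_jD_{i,j},\qquad
M=\sum_j\lceil m\lambda_j\rceil L_j+K_Y+(r+1)H,
\]
and $\cF=\cJ(\Delta)\otimes\cO(k\sum_iH_i+M)$. For $t\ge-r$, the divisor
$k\sum_iH_i+M+tH-K_X-\Delta$ has class
\[
(k+n+1-\delta)\sum_iH_i+\sum_j\big(\lceil m\lambda_j\rceil-m\lambda_j\big)L_j
+(r+1+t)H,
\]
which is ample. By (M1), $H^i(X,\cF(tH))=0$ for $i>0$ and $t\ge-r$. Taking $t$
large, we deduce that $R^i\pi_*\cF=0$ for $i>0$. Then
$H^i(Y,\pi_*\cF(-iH))=0$ for $i>0$, and so $\pi_*\cF$ is generated by finitely
many global sections
\[
w_1,\dots,w_p\in V^{\otimes m}\otimes H^0(Y,\cO(M)).
\]

Choose a dense open set $U\subset Y$ which maps isomorphically to an open
subset of $B$ and avoids the effective divisor in \eqref{eq:kodaira}. Shrink it
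so that $\cO_X/\cJ(\Delta)$ is flat over $U$ and the conclusion of (M3) holds
on $U$. Let $b\in U(\Q)$. By (M2), the restriction of $\cF$ to the fiber over
$b$ is $\cJ(\Delta_b)(k)^{\boxtimes m}$. By cohomology and base change and the
K\"unneth formula, the values $w_l(b)$ span $E_b^{\otimes m}$.

The coordinates of $w_l$ are sections of $\cO(M)$. Hence, if $w_l(b)\ne0$, its
projective height is at most $h_M(b)+O(1)$, where $h_M$ is a Weil height for
$M$. A Weil height for an effective divisor is bounded below outside its
support \cite[Thm.~B.3.2]{HS00}. So \eqref{eq:kodaira} gives
\[
h_M(b)\le\sum_j(m\lambda_j+1+a)h_j(b)+O(1)
\le m\sum_j(\lambda_j+\varepsilon)h_j(b)+O(1),
\]
with constants independent of $b$. We scale each non-zero $w_l(b)$ to a
primitive integral tensor and apply Lemma~\ref{lem:root}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nadel}]
Apply Proposition~\ref{prop:family} to $P$, then to the irreducible components
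of $P\setminus U$, and so on. This ends after finitely many steps and gives one
constant valid on all of $P(\Q)$. Let $b$ be the point obtained by homogenizing
each $f_j$ to degree $d_j$. Then $h_j(b)\le\h(f_j)$. The elements of a spanning
set of $E_b$ generate $J(f^{\bfl})$ after setting $x_0=1$.
\end{proof}

\subsection{Reduced equations for a component}
We will use twice the following elementary fact. If $\bfa\in\R_{\ge0}^s$,
$\bfl\in[0,\theta]^s$ and $|\bfl|\le\theta k$ for an integer $k$, then
\begin{equation}\label{eq:largest}
\sum_j\lambda_ja_j\le\theta\,|\bfa|_k .
\end{equation}
In Theorems~\ref{thm:nss} and~\ref{thm:reduced} we may replace the $f_j$'s by a
subfamily which is a basis of their linear span. Then $s\le\binom{n+d}n$, and
so $n$ and $d$ leave finitely many possibilities for $s$ and $\bfd$.

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
Set $\fa=(f_1,\dots,f_s)$, $\mu=d^n$ and $q=s\mu$. By B\'ezout's theorem applied
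to $c$ general linear combinations of the $f_j$'s, the local ring
$(\Q[\bfx]/\fa)_\fp$ has length at most $\mu$. So for each $g\in\fp$ there is
$e\notin\fp$ with $(eg)^\mu\in\fa$.

Consider the vectors $\bfl\in\frac1q\N^s$ with $J(f^{\bfl})\not\subset\fp$. The
zero vector is one of them. By Lemma~\ref{lem:step}(2,3), they all satisfy
$\lambda_j<1$ and $|\bfl|<c$. Choose one with $|\bfl|$ maximal. Then the ideals
$J(f^{\bfl+\bfe_j/q})$ are contained in $\fp$. By Lemma~\ref{lem:step}(1),
their sum generates $\fp\,\Q[\bfx]_\fp$.

The exponents $\bfl+\bfe_j/q$ lie in $[0,1]^s$, have sum at most $c$, and range
over a finite set depending only on $n$ and $d$. Theorem~\ref{thm:nadel} with
$\varepsilon/s$ in place of $\varepsilon$, together with \eqref{eq:largest},
gives generators with the stated bounds. By Nakayama's lemma, $c$ of them
generate the maximal ideal of the regular local ring $\Q[\bfx]_\fp$.
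\end{proof}

\section{Nullstellens\"atze with additive bounds}\label{sec:nss}

\subsection{Chains from families of ideals}
Let $K$ be any field and $f_1,\dots,f_s\in K[x_1,\dots,x_n]$. Let $F_j$ be their
homogenizations and $\fa=(F_1,\dots,F_s)\subset K[x_0,\dots,x_n]$.

\begin{lemma}\label{lem:chain}
Let $(I_{\bfa})_{\bfa\in\N^s}$ be ideals of $K[x_0,\dots,x_n]$ and
$\Gamma\subset\N^s$ a finite set containing $0$. Suppose that
\begin{enumerate}
\item $I_0=(1)$, and $I_{\bfa}\subset\fa$ for $\bfa\notin\Gamma$;
\item $x_0I_{\bfa}\subset\sum_jI_{\bfa+\bfe_j}$ for $\bfa\in\Gamma$;
\item for $\bfa\in\Gamma$, the ideal $I_{\bfa}$ is generated by a finite set
$G_{\bfa}$ of forms of degree less than an integer $\delta$, with $G_0=\{1\}$.
\end{enumerate}
List the elements of the sets $G_{\bfa}$ by decreasing $|\bfa|$ and set
$x_0=1$. The result is a B\'ezout chain of degree at most $\delta$.
\end{lemma}

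\begin{proof}
Let $U\in G_{\bfa}$. By (1) and (2), $x_0U$ lies in the ideal generated by the
$F_j$'s and the forms listed before $U$. Take the part of degree
$\deg(U)+1\le\delta$ of such an expression and set $x_0=1$. This gives
\eqref{eq:chain}. The last form in the list is $1$.
\end{proof}

\subsection{The function field case}

\begin{proposition}\label{prop:charp}
Let $k$ be a field of characteristic $p>0$ and $\bft$ a finite set of
variables. Let $f_1,\dots,f_s\in k[\bft,\bfx]$ have no common zeros in
$\overline{k(\bft)}{}^n$. Set $d_j=\deg_{\bfx}(f_j)$ and
$h_j=\deg_{\bft}(f_j)$, and assume that $d_j\ge1$. Then there is a B\'ezout
chain over $k(\bft)$ of degree at most $\sum_jd_j$ whose members lie in
$k[\bft,\bfx]$ and have $\bft$-degree at most $\sum_jh_j$.
\end{proposition}

\begin{proof}
Set $A=k[\bft,x_0,\dots,x_n]$. There are $\alpha\in k[\bft]\setminus\{0\}$ and
a power $q$ of $p$ with $(\alpha x_0)^q\in(F_1,\dots,F_s)A$. The ring $A$ is
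free over its subring of $q$-th powers. A basis is formed by the products
$\beta$ of a monomial with exponents less than $q$ and an element of a basis of
$k$ over $k^q$. For $G=\sum_\beta G_\beta^q\,\beta$, let $I(G)$ be the ideal
generated by the $G_\beta$'s. Then
\[
I(G^qG')=G\,I(G'),\qquad I(GG')\subset I(G'),\qquad
I(G+G')\subset I(G)+I(G').
\]
Set $I_{\bfa}=I(F_1^{a_1}\cdots F_s^{a_s})$. These rules give
$\alpha x_0I_{\bfa}\subset\sum_jI_{\bfa+\bfe_j}$, and $I_{\bfa}\subset(F_j)$
when $a_j\ge q$. For $\bfa\in\Gamma=\{0,\dots,q-1\}^s$, the generators of
$I_{\bfa}$ are forms in $\bfx$ of degree at most $\sum_ja_jd_j/q<\sum_jd_j$,
and their $\bft$-degree is at most $\sum_jh_j$. We apply Lemma~\ref{lem:chain}
over $k(\bft)$.
\end{proof}

\subsection{The case of integer coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:nss}]
As explained above, we may assume that $s\le\binom{n+d}n$. By
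\cite[Thm.~1.1]{Jel05}, there is an identity $1=\sum_jg_jf_j$ with
$\deg(g_jf_j)\le\mu:=2d^n$. Hence $x_0^\mu\in\fa$. Set $q=s\mu$ and
\[
I_{\bfa}=J(F^{\bfa/q})\subset\Q[x_0,\dots,x_n],\qquad
\Gamma=\{\bfa\in\N^s:\ \textstyle\max_ja_j<q,\ |\bfa|<(n+1)q\}.
\]
These multiplier ideals are taken on $\A^{n+1}$. They are invariant under
homotheties, and hence homogeneous. Lemma~\ref{lem:step}(1,2), applied in $n+1$
variables, gives conditions (1) and (2) of Lemma~\ref{lem:chain}.

Set $\theta=1-1/((n+1)q)$. For $\bfa\in\Gamma$, the vector $\bfl=\bfa/q$ lies
in $[0,\theta]^s$ and satisfies $|\bfl|\le\theta(n+1)$. We apply
Theorem~\ref{thm:nadel} with $\varepsilon=(1-\theta)/s$. By \eqref{eq:largest},
$I_{\bfa}$ is generated by integral polynomials of degree at most
$\theta|\bfd|_{n+1}<|\bfd|_{n+1}$ and height at most
\[
\theta\,|\bfh|_{n+1}+\varepsilon\sum_jh_j+C\le|\bfh|_{n+1}+C .
\]
Only finitely many triples $(s,\bfd,\bfa)$ occur, so $C$ can be chosen to
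depend only on $n$ and $d$. The homogeneous parts of these generators also
generate $I_{\bfa}$ and satisfy the same bounds. Setting $x_0=1$ does not
change the height of a form, and Lemma~\ref{lem:chain} completes the proof.
\end{proof}

\begin{remark}\label{rem:mult}
Set $N=\binom{|\bfd|_{n+1}+n}{n}$. Each identity \eqref{eq:chain} is a system
of $N$ linear equations whose coefficients have height at most
$|\bfh|_{n+1}+C$. By Cramer's rule, it has a solution whose numerators and
common denominator have height at most $N(|\bfh|_{n+1}+C+\log N)$. No additive
bound can hold for these multipliers. Indeed, suppose that the $f_j$'s have a
common zero modulo a prime $p$. If no denominator in \eqref{eq:chain} were
divisible by $p$, then every $u_i$, including $u_M=1$, would vanish at that
zero. So the denominators contain all such primes, just as the integer $\alpha$
in a B\'ezout identity does.
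\end{remark}

\begin{thebibliography}{BHKS09}

\bibitem[Ban93]{Ban93} W. Banaszczyk, \emph{New bounds in some transference
theorems in the geometry of numbers}, Math. Ann. 296 (1993).

\bibitem[BGS94]{BGS94} J.-B. Bost, H. Gillet and C. Soul\'e, \emph{Heights of
projective varieties and positive Green forms}, J. Amer. Math. Soc. 7 (1994).

\bibitem[BH93]{BH93} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings},
Cambridge Univ. Press, 1993.

\bibitem[BHKS09]{BHKS09} K. Belabas, M. van Hoeij, J. Kl\"uners and A. Steel,
\emph{Factoring polynomials over global fields}, J. Th\'eor. Nombres Bordeaux
21 (2009).

\bibitem[BMS08]{BMS08} M. Blickle, M. Musta\c t\u a and K. Smith,
\emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. 57
(2008).

\bibitem[Bro87]{Bro87} W. D. Brownawell, \emph{Bounds for the degrees in the
Nullstellensatz}, Ann. of Math. 126 (1987).

\bibitem[BY91]{BY91} C. Berenstein and A. Yger, \emph{Effective Bezout
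identities in $\Q[z_1,\dots,z_n]$}, Acta Math. 166 (1991).

\bibitem[CEI96]{CEI96} M. Clegg, J. Edmonds and R. Impagliazzo, \emph{Using the
Groebner basis algorithm to find proofs of unsatisfiability}, Proc. STOC 1996.

\bibitem[CG23]{CG23} A. Caminata and E. Gorla, \emph{Solving degree, last fall
degree, and related invariants}, J. Symbolic Comput. 114 (2023).

\bibitem[CP99]{CP99} M. Chardin and P. Philippon, \emph{R\'egularit\'e et
interpolation}, J. Algebraic Geom. 8 (1999).

\bibitem[DKS13]{DKS13} C. D'Andrea, T. Krick and M. Sombra, \emph{Heights of
varieties in multiprojective spaces and arithmetic Nullstellens\"atze}, Ann.
Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[DS04]{DS04} X. Dahan and \'E. Schost, \emph{Sharp estimates for
triangular sets}, Proc. ISSAC 2004.

\bibitem[EL99]{EL99} L. Ein and R. Lazarsfeld, \emph{A geometric effective
Nullstellensatz}, Invent. Math. 137 (1999).

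\bibitem[Gel60]{Gel60} A. O. Gelfond, \emph{Transcendental and algebraic
numbers}, Dover, 1960.

\bibitem[GKZ94]{GKZ94} I. Gelfand, M. Kapranov and A. Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem[HKYY18]{HKYY18} M.-D. Huang, M. Kosters, Y. Yang and S. L. Yeo,
\emph{On the last fall degree of zero-dimensional Weil descent systems}, J.
Symbolic Comput. 87 (2018).

\bibitem[HS00]{HS00} M. Hindry and J. Silverman, \emph{Diophantine geometry: an
introduction}, Springer, 2000.

\bibitem[Jel05]{Jel05} Z. Jelonek, \emph{On the effective Nullstellensatz},
Invent. Math. 162 (2005).

\bibitem[JM08]{JM08} S.-Y. Jow and E. Miller, \emph{Multiplier ideals of sums
via cellular resolutions}, Math. Res. Lett. 15 (2008).

\bibitem[Kol88]{Kol88} J. Koll\'ar, \emph{Sharp effective Nullstellensatz}, J.
Amer. Math. Soc. 1 (1988).

\bibitem[KPS01]{KPS01} T. Krick, L. M. Pardo and M. Sombra, \emph{Sharp
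estimates for the arithmetic Nullstellensatz}, Duke Math. J. 109 (2001).

\bibitem[Laz83]{Laz83} D. Lazard, \emph{Gr\"obner bases, Gaussian elimination
and resolution of systems of algebraic equations}, Proc. EUROCAL 1983.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I,
II}, Springer, 2004.

\bibitem[Sal23]{Sal23} F. Salizzoni, \emph{An upper bound for the solving
degree in terms of the degree of regularity}, arXiv:2304.13485.

\bibitem[Sou94]{Sou94} C. Soul\'e, \emph{A vanishing theorem on arithmetic
surfaces}, Invent. Math. 116 (1994).

\bibitem[SS75]{SS75} G. Scheja and U. Storch, \emph{\"Uber Spurfunktionen bei
vollst\"andigen Durchschnitten}, J. Reine Angew. Math. 278/279 (1975).

\bibitem[Tak06]{Tak06} S. Takagi, \emph{Formulas for multiplier ideals on
singular varieties}, Amer. J. Math. 128 (2006).

\bibitem[Vie83]{Vie83} E. Viehweg, \emph{Weak positivity and the additivity of
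the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. 1
(1983).

\bibitem[Zha95]{Zha95} S. Zhang, \emph{Positive line bundles on arithmetic
varieties}, J. Amer. Math. Soc. 8 (1995).

\end{thebibliography}

\end{document}
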